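\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On the Numbers that Occur as Genera and as \\ Realisation Counts of Planar Linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The configuration curve of a generic planar linkage with one degree of freedom has odd genus or genus zero. Schicho, Tewari and Warren asked which odd numbers occur. We prove that all but finitely many do, and that a graph with $O(\log g)$ vertices suffices for genus $g$. Every large odd number is also the genus, and every large even number the degree, of a generic coupler curve. For minimally rigid graphs, we prove that every positive multiple of a certain fixed power of two is a Laman number.
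\end{abstract}

\section*{Introduction}

Let $G=(V,E)$ be a simple graph with a generic complex number attached to each edge. The placements of the vertices in $\mathbb C^2$ that have these numbers as squared edge lengths, taken up to rotation and translation, form the {\em configuration space} of $G$. If $G$ is minimally rigid, this space is finite, and its cardinality is the {\em Laman number} of $G$. If $G$ is a minimally rigid graph with one edge deleted (a {\em 1-dof graph}), it is a curve. All components of this curve have the same genus \cite{LMSW}, which we call the genus of $G$. Tropical algorithms for the two invariants are given in \cite{CGGKLS} and \cite{STW1}. This paper is about the inverse question: which numbers can these algorithms output?

Schicho, Tewari and Warren conjectured in \cite{STW1}, and proved in \cite{STW2}, that the genus is odd or zero. For graphs with at most nine vertices they report the values
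$$0,1,5,7,17,21,23,25,27,33,49,55,57,65,69,73,129,145,151,321.$$
In the last section of \cite{STW2} they pose the classification of the odd numbers that occur as an over-arching problem. They expect it to be very difficult and propose no pattern. Our main result is that the gaps in this list come to an end: apart from finitely many exceptions, parity is the only obstruction. We do not determine the exceptions.

The same method applies to the degree and genus of the curve traced by a vertex, and to Laman numbers. We show that the Laman numbers include all positive multiples of a fixed power of two. Divisibility and parity of realisation numbers are studied in \cite{DNS1,DNS2}, but to our knowledge neither the genera nor the Laman numbers were known to have positive density. For the analogous question on numbers of spanning trees, see \cite{CKP}.

The difficulty is that enlarging a linkage tends to multiply its invariants, whereas we need to adjust them by small amounts. We therefore build one auxiliary mechanism, a ladder, and use it over and over. A long chain is attached to the ladder at regular intervals. Moving one attachment up by one rung changes the genus by a fixed amount, independently of the other attachments. The heights of the attachments then behave like the digits of a number system. The number of available digits grows with the ladder, while the base does not, so a long enough ladder leaves no gaps.

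Several ingredients are borrowed. The Riemann--Hurwitz formula is applied to a 0-extension in \cite{STW1}. Our description of the points at infinity by grids is a version of the NAC-colourings of Grasegger, Legersk\'y and Schicho \cite{GLS}; these points correspond to the rays of the tropical curve of \cite{STW1}. Tripling the degree of a coupler curve by attaching two links goes back to Wunderlich \cite{Wun}, and degrees of coupler curves are related to Laman numbers in \cite{GEL}. Number systems with a rational base are studied in \cite{AFS}.

\section{The Precise Statement of the Results, \\ and Two Arithmetic Lemmas}

\subsection{The Precise Statement of the Results}

We fix one edge of the graph in position, with length one. The other edge lengths are {\em generic}, that is, algebraically independent over $\mathbb Q$. A {\em 0-extension} adds a new vertex and joins it to two old ones. Any graph obtained by 0-extensions from a path with two edges is a 1-dof graph, since closing the path to a triangle makes it minimally rigid. The {\em trace} of a vertex, relative to a fixed edge, is the set of its positions.

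\begin{theorem}\label{thm:genus}
Every sufficiently large odd number $g$ is the genus of a 1-dof graph with $O(\log g)$ vertices. The graph can be obtained by 0-extensions from a path with two edges.
\end{theorem}

\begin{theorem}\label{thm:trace}
Consider the irreducible components of traces of 1-dof graphs with generic edge lengths. Every sufficiently large odd number is the geometric genus of such a curve, and every sufficiently large even number is the degree of such a curve.
\end{theorem}

\begin{theorem}\label{thm:laman}
There is a constant $\sigma$ such that, for every integer $N\ge1$, the number $2^\sigma N$ is the Laman number of a minimally rigid graph with $O(\log 2N)$ vertices.
\end{theorem}

By B\'ezout's theorem, both invariants are at most exponential in the number of vertices, so the logarithmic order is optimal. In particular, graphs with at most $n$ vertices have exponentially many different genera and exponentially many different Laman numbers.

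\subsection{Two Arithmetic Lemmas}

The first lemma uses the familiar device of rounding coordinates in a lattice basis (see for instance \cite{Babai}). What matters is that the condition on $M$ does not involve $K$.

\begin{lemma}\label{lem:digits}
Let $\omega=(\omega_1,\dots,\omega_K)$ be a vector of positive integers with sum $\Omega$. Suppose that for each $k<K$ there is an integer vector $\pi_k$ orthogonal to $\omega$ which is nonzero in position $k$, vanishes outside the positions $k,k+1,k+2$, and has entries of absolute value at most $H$. Let $M>6H$. Then every multiple of $\gcd(\omega)$ between $3H\Omega$ and $(M-3H)\Omega$ equals $\sum c_k\omega_k$ for some digits $c_k\in\{0,\dots,M\}$.
\end{lemma}

\begin{proof}
Let $N$ be such a multiple. Choose $a\in\mathbb Z^K$ with $a\cdot\omega=N$, and let $a^*$ be the vector with all entries equal to $N/\Omega$. The $\pi_k$ form a basis of $\omega^\perp$, so $a^*-a=\sum\theta_k\pi_k$ with real $\theta_k$. The integer vector $c=a+\sum\lfloor\theta_k\rfloor\pi_k$ satisfies $c\cdot\omega=N$, and each of its entries is within $3H$ of $N/\Omega$.
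\end{proof}

\begin{lemma}\label{lem:scales}
Let $\xi,\eta>1$ with $\log\xi/\log\eta$ irrational, and let $0<\alpha<\beta$. There is an $m_0$ such that the intervals $[\alpha\xi^m\eta^n,\beta\xi^m\eta^n]$, for integers $0\le m\le m_0$ and $n\ge0$, cover all sufficiently large real numbers.
\end{lemma}

\begin{proof}
The nonnegative multiples of $\log\xi$ are dense modulo $\log\eta$. Hence finitely many of the corresponding translates of $[\log\alpha,\log\beta]$ cover the circle $\mathbb R/(\log\eta)\mathbb Z$.
\end{proof}

\section{The Configuration Curve at Infinity}

In this section we describe how the points at infinity of a configuration curve behave under 0-extensions, and deduce a recursion for the genus.

\subsection{Grids}

We use isotropic coordinates $(s_v,r_v)$ for a vertex $v$, so that the squared distance between $u$ and $v$ is $f_{uv}=(s_u-s_v)(r_u-r_v)$. Throughout, $\cC$ is the smooth projective model of one component of the configuration curve, and $s_v,r_v$ are rational functions on $\cC$.

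Suppose that a new vertex $w$ is joined to $u$ and $v$ by edges of squared lengths $\lambda_1=\ell_1^2$ and $\lambda_2=\ell_2^2$. Put $f=f_{uv}$, and write
$$s_w=s_u+\alpha(s_v-s_u),\qquad r_w=r_u+\beta(r_v-r_u).$$
The two new equations are $\alpha\beta f=\lambda_1$ and $(1-\alpha)(1-\beta)f=\lambda_2$. Thus $\alpha,\beta$ are the two roots of
\begin{equation}\label{eq:quad}
fT^2-(f+\lambda_1-\lambda_2)T+\lambda_1,
\end{equation}
whose discriminant is $(f-(\ell_1+\ell_2)^2)(f-(\ell_1-\ell_2)^2)$. We use two kinds of 0-extension.
\begin{itemize}
\item In a {\em triangle step}, $uv$ is an edge. The number of components doubles, and we keep either of the two copies of $\cC$. The numbers $\alpha,\beta$ are generic constants. We call $w$ a {\em pivot} on $uv$.
\item In a {\em dyad step}, $f$ is not constant. Then $\cC$ is replaced by an irreducible double cover, branched over two generic fibres of $f$. By the Riemann--Hurwitz formula, the new genus $g'$ satisfies
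\begin{equation}\label{eq:RH}
g'-1=2(g-1)+\deg f.
\end{equation}
\end{itemize}
From now on, all 1-dof graphs are built by these steps from a path with two edges. Nothing that follows depends on which copies of $\cC$ are kept.

\begin{definition}
A point $P\in\cC$ {\em has a grid} if there is an integer $\nu$ such that for all vertices $u\ne v$,
$$\ord_P(s_u-s_v)\in\{\nu-1,\nu\},\qquad \ord_P(r_u-r_v)\in\{-\nu,1-\nu\}.$$
We say that $u,v$ are in the same {\em row} if the first order is $\nu$, and in the same {\em column} if the second is $1-\nu$. These are equivalence relations. Rows and columns are the two kinds of {\em lines}.
\end{definition}

The order of $f_{uv}$ at $P$ is $-1$, $0$ or $1$, according as $u$ and $v$ share no line, one line or two lines. In particular, every edge $i$ lies in exactly one line, which we denote by $L(i)$.

We call $P$ {\em plain} if all the orders in the definition are zero, and {\em special} otherwise. There are finitely many special points, and at each of them $\nu$ is unique. At a plain point all vertices lie in one line, which may be regarded as a row or as a column. We call $P$ a {\em puncture} if the vertices do not all lie in one line. A line is {\em new} if it contains no vertex that was present before the operation under discussion.

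\begin{lemma}\label{lem:grid}
Every point of $\cC$ has a grid. When $w$ is attached to $u,v$, no puncture lies over a plain point. Over a special point, the position of $w$ is as follows.
\begin{enumerate}
\item If $u,v$ share exactly one line, then $w$ lies in that line and in a new line.
\item If $u,v$ share no line, then at one of the two preimages $w$ lies in the row of $u$ and the column of $v$. At the other it lies in the row of $v$ and the column of $u$.
\item If $u,v$ share two lines, then at one preimage $w$ lies in their row and a new column. At the other it lies in their column and a new row.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of the path are $(0,0)$, $(1,1)$ and $(\theta,\lambda/\theta)$, where $\theta$ is a coordinate on $\cC=\mathbb P^1$. Every point has a grid, and the punctures are $\theta=0,\infty$. We continue by induction.

Let $P$ be special. It is not a branch point, because the new lengths are generic. We read off the roots of \eqref{eq:quad}, up to interchanging them. In Case 1, they have generic values at $P$. In Case 2, $f$ has a simple pole, and $\alpha\sim\lambda_1/f$, $1-\beta\sim\lambda_2/f$. In Case 3, $f$ has a simple zero, and $\alpha(P)=\lambda_1/(\lambda_1-\lambda_2)$, $\beta\sim(\lambda_1-\lambda_2)/f$.

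In Case 1, assume by symmetry that the common line is a row. Then $s_w-s_u$ has order $\nu$ in all three cases. In Cases 1 and 3, $r_w-r_u$ has order $-\nu$, and in Case 2, $r_w-r_v$ has order $1-\nu$. Each of these leading coefficients is transcendental over the old data. So no cancellation occurs when we add a difference of old coordinates, and the assertions over $P$ follow.

Now let $P$ be plain. Over $P$, the functions $\alpha,\beta$ are regular and different from $0$ and $1$. It suffices to show that at most one of the differences $s_w-s_z$, $r_w-r_z$ vanishes at a preimage of $P$, and only simply. Two differences of the same type cannot vanish, as $P$ is plain. If one of each type vanished, then $P$ would determine both $\lambda_1$ and $\lambda_2$, which is impossible for a point on the old curve.

Suppose that $s_w-s_z$ vanishes, that is, $\alpha-\tau$ vanishes, where $\tau=(s_z-s_u)/(s_v-s_u)$. In a triangle step, $\tau$ takes the generic value $\alpha$, so the zero is simple. In a dyad step, $P$ is not a branch point: a branch point is algebraic over the old data and $\ell_1\pm\ell_2$, and there $\alpha=\ell_1/(\ell_1\pm\ell_2)$ is not. Since $\lambda_1=\alpha(f-\lambda_2/(1-\alpha))$, the function $\tau(f-\lambda_2/(1-\tau))-\lambda_1$ vanishes at least to the order of $\alpha-\tau$. Its zeros are simple because $\lambda_1$ is generic. The argument for $r_w-r_z$ is the same.
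\end{proof}

\subsection{Link Steps}

For a nonempty set $S$ of edges, let $\delta(S)$ be half the number of points of $\cC$ at which the edges of $S$ do not all lie in the same line. We write $\delta(S,i)$ for $\delta(S\cup\{i\})$, and so on. We also put
$$h=(g-1)/2.$$

A {\em link step} on two edges $i,j$ with $\delta(i,j)>0$ adds a pivot $u$ on $i$, a pivot $v$ on $j$, and a vertex $w$ attached to $u,v$. We call $x=uw$ the new {\em link at $i$}, and $y=vw$ the new link at $j$. The two edges of the initial path are also called links.

\begin{lemma}\label{lem:link}
In a link step we have $\deg f_{uv}=2\delta(i,j)$. At every point of the new curve, $L(x)$ is either $L(i)$ or not the line of any old edge. If primes denote the new values and $S$ is a nonempty set of old edges, then
\begin{gather*}
h'=2h+\delta(i,j),\qquad \delta'(S)=2\delta(S),\qquad \delta'(x,y)=2\delta(i,j),\\
\delta'(S,x)=\delta(i,j)+\delta(S,i)+\delta(S,i,j),\qquad \delta'(S,x,y)=\delta(i,j)+2\delta(S,i,j).
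\end{gather*}
\end{lemma}

\begin{proof}
At an old special point, $u$ lies in $L(i)$ and a new line, and $v$ lies in $L(j)$ and another new line. So the poles of $f_{uv}$ are the $2\delta(i,j)$ points with $L(i)\ne L(j)$. It has equally many zeros, all simple and all at old plain points. By Lemma~\ref{lem:grid}, the punctures of the new curve are the following.
\begin{enumerate}
\item[(a)] Over an old puncture with $L(i)=L(j)$ there are two. Both have $L(x)=L(y)=L(i)$.
\item[(b)] Over an old puncture with $L(i)\neq L(j)$ there are two. At both, $L(x)$ and $L(y)$ are of opposite kinds. At one of them $L(x)=L(i)$, and at the other $L(x)$ is new. The same holds for $y$ and $j$.
\item[(c)] Over a zero of $f_{uv}$ there is one. The old edges lie in one line, and $x,y$ lie in one line of the opposite kind.
\end{enumerate}
Counting these points gives the formulas for $\delta'$, and the formula for $h'$ is \eqref{eq:RH}.
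\end{proof}

For the path, $h=-1/2$ and the two links have $\delta=1$. By the lemma, any two distinct links have $\delta>0$ at every later stage.

\section{Construction}\label{sec:construction}

In this section we prove Theorem~\ref{thm:genus}.

\subsection{The Ladder}

Let $x_0,y_0$ be the links of the path. For $k=1,\dots,M$, make a link step on $x_{k-1},y_{k-1}$, and call the new links $x_k$ (at $x_{k-1}$) and $y_k$ (at $y_{k-1}$). The result is the {\em ladder}, and we write $\cL$ for its set of links. By Lemma~\ref{lem:link} and the list (a)--(c), it has $h=(M-1)2^{M-1}$, and its punctures are of two types.
\begin{itemize}
\item For each $l=1,\dots,M$, there are $2^M$ punctures of {\em level} $l$, which come from (c) in step $l$. The links of index less than $l$ lie in one line, and the others lie in one line of the opposite kind.
\item There are $2^{M+1}$ {\em rail} punctures, which lie over the punctures of the path. Here $L(x_k)$ and $L(y_k)$ are of opposite kinds, and $L(x_k)\ne L(y_{k'})$ for all $k,k'$. We have $L(y_0)=L(y_k)$ only if $L(y_0)=L(y_1)=\dots=L(y_k)$, which holds for a fraction $2^{-k}$ of them.
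\end{itemize}
Let $q=2^{M-1}$, and double $q$ at every further link step. Then at all times
\begin{equation}\label{eq:ladder}
\delta(\cL)=(M+2)q,\qquad \delta(y_0,x_c)=\delta(x_M,y_{M-c})=(c+2)q\qquad(0\le c\le M).
\end{equation}
This arithmetic progression will supply our digits. We call $y_0$ and $x_M$ the two {\em ends} of the ladder. They lie in different lines at every puncture of the ladder.

On the ladder itself we also have $\delta(y_0,y_k)=(k+2)2^{M-1}-2^{M-k}$ for $1\le k\le M$, and $\delta(y_0,x_1)=3\cdot2^{M-1}$. So we can choose a link $j_0$ such that
$$a=\delta(y_0,j_0)$$
has any prescribed 2-adic valuation in $\{0,\dots,M\}$.

\subsection{Two Moves}

We now grow a chain, keeping track of a {\em current link} $z$. We say that $z$ is {\em anchored} at an end $o$ if, at every point of $\cC$, the line $L(z)$ is either $L(o)$ or not the line of any link of $\cL$. Let $o'$ be the other end, and put $t=\delta(\cL,z)$. If $z$ is anchored at $o$, then $L(z)\neq L(o')$ over every puncture of the ladder. At all other points the ladder lies in one line. Therefore
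\begin{equation}\label{eq:anchor}
\delta(S,z,o')=t\qquad\text{for every }S\subseteq\cL.
\end{equation}

To begin, make a link step on $y_0,j_0$, and let $z$ be the new link at $y_0$. It is anchored at $y_0$, and
\begin{equation}\label{eq:start}
t=a+(M+2)2^M,\qquad h=a+(M-1)2^M,\qquad q=2^M.
\end{equation}
We then apply two kinds of move.
\begin{itemize}
\item {\em Tripling move.} Make a link step on $z,o'$. The new link at $z$ becomes current.
\item {\em Digit move} with digit $c\in\{0,\dots,M\}$. By \eqref{eq:ladder}, choose $j\in\cL$ with $\delta(o',j)=(c+2)q$. Make a link step on $z,o'$, giving $x$ at $z$ and $y$ at $o'$. Make a link step on $x,y$, giving $y'$ at $y$. Finally make a link step on $y',j$. The new link at $y'$ becomes current.
\end{itemize}

\begin{lemma}\label{lem:moves}
After either move the current link is anchored at an end. A tripling move replaces $q$ by $2q$ and $\mathbf v=(t,h)^T$ by $T\mathbf v$. A digit move replaces $q$ by $8q$ and $\mathbf v$ by $D\mathbf v+q(c\,\mathbf b+\mathbf e)$. Here
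$$T=\begin{pmatrix}3&0\\1&2\end{pmatrix},\qquad D=\begin{pmatrix}21&0\\15&8\end{pmatrix},\qquad \mathbf b=\begin{pmatrix}1\\1\end{pmatrix},\qquad \mathbf e=\begin{pmatrix}2M+6\\2\end{pmatrix}.$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:link}, the new current link is anchored at $o$ after a tripling move, and at $o'$ after a digit move. The formula for the tripling move follows directly from that lemma and \eqref{eq:anchor}.

For the digit move, let $S\subseteq\cL$ be nonempty, and let $\delta$ refer to the state before the move. After the first step,
$$h'=2h+t,\qquad\delta'(x,y)=2t,\qquad\delta'(S,y)=2t+\delta(S,o'),\qquad\delta'(S,x,y)=3t.$$
After the second step, $h''=4h+4t$ and $\delta''(S,y')=7t+\delta(S,o')$. The third step therefore gives the values
\begin{align*}
\delta''(j,y')+2\delta''(\cL,y')&=21t+(c+2)q+2(M+2)q,\\
2h''+\delta''(j,y')&=15t+8h+(c+2)q
\end{align*}
for $t$ and $h$ respectively.
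\end{proof}

\subsection{Reaching Every Large Number}

A {\em short round} is a digit move. A {\em long round} is a digit move followed by a tripling move. Starting from \eqref{eq:start}, we perform $m$ long rounds and then $n\geq2$ short rounds, with digits $c_1,\dots,c_K$, where $K=m+n$.

\begin{proposition}\label{prop:main}
There is an $M$ with the following property. Let $\phi$ be either of the coordinates $t,h$. Then every sufficiently large integer $N$ is the final value of $\phi$ for some choice of $j_0$, $m$, $n$ and the digits, with $K=O(\log N)$.
\end{proposition}

\begin{proof}
{\em The digits.} Let $(R_k,\mathbf b_k)$ be $(TD,3\mathbf b)$ if round $k$ is long, and $(D,\mathbf b)$ if it is short. Let $q_k$ be the value of $q$ at the start of round $k$. Since $T\mathbf b=3\mathbf b$, the final value of $\phi$ is
$$\phi_0+\sum_k c_k\omega_k,\qquad \omega_k=q_k\,\phi(R_K\cdots R_{k+1}\mathbf b_k),$$
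where $\phi_0$ does not depend on the digits. All $\omega_k$ are multiples of $q_1=2^M$, and $\omega_K$ is a power of two. Both $T$ and $D$ preserve the set of vectors with two odd entries, so $\omega_1/2^M$ is odd. Hence $\gcd(\omega)=2^M$.

For $k\le K-2$, the numbers $\omega_k,\omega_{k+1},\omega_{k+2}$ are the values of one linear form on the vectors
$$R_{k+2}R_{k+1}\mathbf b_k,\qquad \frac{q_{k+1}}{q_k}R_{k+2}\mathbf b_{k+1},\qquad\frac{q_{k+2}}{q_k}\mathbf b_{k+2}.$$
These vectors depend only on which of the three rounds are long. The last two are linearly independent, since $D\mathbf b=(21,23)^T$ and $TD\mathbf b=(63,67)^T$. Also, $\omega_{K-1}/\omega_K$ is $21/8$ or $23/8$. So the hypothesis of Lemma~\ref{lem:digits} holds with an absolute constant $H$, and we fix $M=6H+1$.

Write $\phi_c$ for the final value when all digits equal $c$. By Lemma~\ref{lem:digits}, we attain every integer $N$ with
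\begin{equation}\label{eq:window}
\phi_{3H}\le N\le\phi_{3H+1},\qquad N\equiv\phi_0\pmod{2^M}.
\end{equation}

{\em The residue.} Modulo $2^M$, the terms containing $q$ disappear, and the final value of $t$ is $a\cdot63^m21^n$. The matrix $D$ multiplies $13h-15t$ by $8$. So if $n\ge M$, the final values satisfy $13h\equiv15t$. As $63\equiv-1$ and $21\equiv5$ modulo $8$, these two numbers generate the units modulo $2^M$. Moreover, we may prescribe the valuation of $a$. Hence, for each residue class modulo $2^M$, there are $j_0,m_1,n_1$ such that $\phi_0$ lies in that class whenever $m\equiv m_1$ and $n\equiv n_1$ modulo $2^M$, and $n\ge M$.

{\em The size.} Let $t_{\rm in}$ be the value of $t$ in \eqref{eq:start}, and let all digits equal $c$. Summing a geometric series, we find that
$$\frac{t}{63^m21^n}\longrightarrow t_{\rm in}+\frac3{47}\,2^M(c+2M+6)\qquad\text{as }m,n\to\infty .$$
After the long rounds, $t$, $h$ and $q$ are $O(63^m)$. So at the end $13h-15t=O(n8^n63^m)$, and $h/t\to15/13$. In either case, $\phi_c/(63^m21^n)$ tends to a positive limit which is strictly increasing in $c$. It follows that there are $0<\alpha<\beta$ such that the interval in \eqref{eq:window} contains $[\alpha\,63^m21^n,\beta\,63^m21^n]$ for all large $m,n$.

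Take the representatives $m_1,n_1$ large, and apply Lemma~\ref{lem:scales} with $\xi=63^{2^M}$ and $\eta=21^{2^M}$. It shows that every large $N$ in the chosen residue class satisfies \eqref{eq:window} for suitable $m,n$, and then $m+n=O(\log N)$. There are only finitely many residue classes.
\end{proof}

The graph has $O(K)$ vertices and genus $2h+1$, so the case $\phi=h$ proves Theorem~\ref{thm:genus}.

\section{The Genus and Degree of a Trace}

Take a graph from Section~\ref{sec:construction}, with final link $z$ anchored at $o$. Add a pivot on $z$, and consider its trace relative to the edge $o'$.

\begin{proposition}\label{prop:trace}
The map from $\cC$ to this trace is birational onto its image, which has degree $2t$.
\end{proposition}

\begin{proof}
Let $P\in\cC$ be generic, and let $P'$ have the same image. Call a vertex or an edge {\em determined} if it has the same position at $P$ and $P'$, relative to the fixed link $l=o'$. At $P$, the position of each added vertex is generic over the positions of the earlier vertices. We make two observations about steps that take place after $l$ has been created.

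First, if a pivot $u$ on $i$ is determined, then so is $i$. Indeed, consider the direct isometry that takes the position of $i$ at $P$ to its position at $P'$. It has transcendence degree at most one over the positions at $P$ of the vertices preceding $u$, because $P'$ lies over a point of their configuration curve. It fixes $u$, which has transcendence degree two. A direct isometry other than the identity has at most one fixed point, so it is the identity.

Second, consider a link step on $i,j$ with $i\ne l$, and suppose that the new link $x=uw$ at $i$ is determined. Then $i$ is determined. The position of $i$ is not constant, as $\delta(i,l)>0$. So the positions at $P'$ of the vertices preceding $w$ are algebraic over their positions at $P$. The generic point $w$ is equidistant from the two positions of $v$, so these are equal. Hence $y$ and $j$ are determined as well.

By the first observation, $z$ is determined. We apply the second backwards through all moves. This determines all links created in the moves, the first current link, and both ends of the ladder. We may now take $l=y_0$ instead, and apply the second observation to $x_M,x_{M-1},\dots,x_1$. This determines the ladder, and so $P=P'$.

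Relative to $o'$, the two coordinates of the tracing vertex are regular where it lies in $L(o')$. At the other $2\delta(z,o')=2t$ points, one coordinate has a simple pole and the other is regular. So a generic linear form in the coordinates has degree $2t$.
\end{proof}

Theorem~\ref{thm:trace} follows from Propositions~\ref{prop:main} and~\ref{prop:trace}.

\section{Laman Numbers}

Suppose that a 1-dof graph is built using $\tau$ triangle steps, and that $f_{uv}$ is not constant. Adding the edge $uv$ gives a minimally rigid graph with Laman number $2^\tau\deg f_{uv}$. In Section~\ref{sec:construction}, $\tau$ grows with the number of rounds. To prove Theorem~\ref{thm:laman} we must keep $\tau$ bounded, so we replace the moves by a construction that uses only dyad steps.

\subsection{A Block Without Triangles}

In this section $z$ is a vertex. For a link $j$, let $d(z,j)$ be the number of points of $\cC$ at which $z\notin L(j)$. Given two pivots $a,b$ on $j$, a {\em block} attaches, in this order,
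$$w_1\text{ to }z,a;\quad w_2\text{ to }w_1,b;\quad w_3\text{ to }w_2,z;\quad w_4\text{ and }w_5\text{ to }w_3,a;\quad z'\text{ to }w_4,w_5.$$
The last three steps form a Peaucellier cell with generic lengths.

At each point, we interchange the words row and column if necessary, so that $L(j)$ is a row $J$. Let $A\ne B$ be the columns of $a,b$. Below, a new line is one that contains no vertex from before the block.

\begin{lemma}\label{lem:block}
Suppose that $d=d(z,j)>0$, and that $z$ lies in neither $A$ nor $B$ at any puncture. Then the block consists of six dyad steps, and $d(z',j)=145d$. Moreover:
\begin{enumerate}
\item Over an old special point with $z\in J$ and $z\notin A$, all six vertices lie in $J$ and in new columns.
\item Over an old point with $z\notin J$, exactly $28$ of the $64$ preimages have $z'\notin J$. At all $64$, the row of $z'$ is $J$, the row of $z$, or new, and its column is $A$ or new.
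\item At every other puncture, the column of $z'$ is $A$ or contains no old vertex other than $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion 1 is Case 1 of Lemma~\ref{lem:grid}. For the rest we use that lemma together with the fact that a function has as many zeros as poles. We write positions as (row, column), with $*$ for a new line, $Z\ne J$, and $\zeta\neq A,B$. The following table lists the points of the curve, after $w_2$ is added, at which $z$ and $w_2$ are not in two different positions of the row $J$.
$$\begin{array}{c|ccc|c}
\text{number}&z&w_1&w_2&\text{the two positions of }w_3\\\hline
2d&(Z,\zeta)&(J,\zeta)&(J,*)&(J,\zeta),\ (Z,*)\\
d&(Z,\zeta)&(Z,A)&(Z,B)&(Z,*),\ (Z,*)\\
d&(Z,\zeta)&(Z,A)&(J,A)&(J,\zeta),\ (Z,A)\\\hline
d&(J,A)&(*,A)&(*,B)&(J,B),\ (*,A)\\
d&(J,A)&(*,A)&(J,A)&(J,*),\ (*,A)\\\hline
2d&(J,\zeta)&(J,B)&(*,B)&(J,B),\ (*,\zeta)\\
5d&(J,\zeta)&(J,*)&(J,\zeta)&(J,*),\ (*,\zeta)
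\end{array}$$
The first three entries lie over the $d$ poles of $f_{za}$, and the next two over its $d$ zeros. The function $f_{w_1b}$ has $2d$ poles, where $w_1$ is $(Z,A)$ or $(*,A)$, and its zeros give the sixth entry. The function $f_{w_2z}$ has $6d$ poles, in entries 1, 3, 4 and 6. Entry 5 accounts for $d$ of its zeros, and the other $5d$ form the last entry. The last two entries lie over old plain points.

Thus $w_3$ is in a position $(Y,\eta)$ with $Y\ne J$ and $\eta\ne A$ at $11d$ points, and in a position $(Y,A)$ with $Y\neq J$ at $3d$ points. The former are the poles of $f_{w_3a}$. This function therefore has $11d$ zeros, and none of them occurs in the table. Over these three sets of points we find the following.
$$\begin{array}{c|c|c|c}
\text{number}&w_3&\text{each of }w_4,w_5&\text{the eight positions of }z'\\\hline
11d&(Y,\eta)&(J,\eta)\text{ or }(Y,A)&(J,*),\ (*,\eta),\ (Y,*),\ (*,A),\ 2\times(J,A),\ 2\times(Y,\eta)\\
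3d&(Y,A)&(*,A)&8\times(*,A)\\
11d&(J,A)&(J,*)\text{ or }(*,A)&2\times(J,*),\ 2\times(*,A),\ 2\times(J,A),\ 2\times(*,*)
\end{array}$$
The function $f_{w_4w_5}$ has $22d$ poles over the first set and $22d$ over the third. It has $22d$ zeros over the first set. Its remaining $22d$ zeros lie over plain points, and each has one preimage with $z'\notin J$. Altogether
$$d(z',j)=5\cdot11d+8\cdot3d+4\cdot11d+22d=145d.$$
Over an old point with $z\notin J$, the vertex $w_3$ is four times $(Z,*)$, once $(Z,A)$, and three times $(J,\zeta)$. This gives $4\cdot5+8=28$ preimages with $z'\notin J$. The statements about the lines of $z'$ can be read from the tables.
\end{proof}

\subsection{Visiting the Ladder}

Let $G_0$ be the ladder with two pairs of pivots added on each link. Let the first current vertex $z$ be one more pivot on $x_M$. A {\em visit} to $j\in\cL$ consists of a block using the first pair of pivots on $j$, followed by a block using the second pair. After each block, $z'$ becomes the current vertex.

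We check by induction that the hypothesis on $A$ and $B$ in Lemma~\ref{lem:block} always holds. There are three kinds of point on the curve of $G_0$.
\begin{itemize}
\item Over a special point which is not a puncture, no puncture ever arises, by Assertion 1.
\item Over a plain point, $G_0$ lies in one row, say, and its vertices lie in different columns. By Assertions 1--3, at a puncture the column of the current vertex contains no vertex of $G_0$ except possibly the pivot $a$ of the preceding block. The coming block uses other pivots.
\item Over a puncture, suppose that the link of the coming block lies in a row. The column of each of its pivots contains no other vertex of $G_0$. By Assertions 1 and 2, the current vertex can lie in such a column only if that pivot was used in the most recent block whose link lay in a row. But one of these two blocks uses a first pair of pivots, and the other a second pair.
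\end{itemize}

Put $\kappa=145^2$, $\mu=64^2$ and $\rho=28^2$. A visit to $j$ is a cover of degree $\mu$, and it multiplies $d(z,j)$ by $\kappa$. Over a puncture of the ladder, it has the following effect.
\begin{enumerate}
\item[(V1)] If the current vertex was in $L(j)$, it stays there. Otherwise it ends outside $L(j)$ at exactly $\rho$ of the $\mu$ preimages.
\item[(V2)] If it ends in $L(i)\neq L(j)$ for some $i\in\cL$, then it was in $L(i)$ before the visit, and $L(i)$ and $L(j)$ are of the same kind.
\end{enumerate}

A {\em tour} with digit $c\in\{0,\dots,M\}$ consists of visits to
$$y_0,\ x_0,\ y_0,\ x_c,\ y_M,\ x_M.$$
We perform tours one after another. Between tours, let $d=d(z,y_0)$, and let $Q$ be the number of points over the punctures of any one level. Initially $Q=2^M$ and $d=(M+2)2^M$.

\begin{lemma}\label{lem:tour}
A tour replaces $Q$ by $\mu^6Q$, and $d$ by $\kappa^6d+Q(\gamma_0+c\gamma_1+(M-c)\gamma_2)$, where
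\begin{gather*}
\gamma_0=2(\mu-\rho)\sum_{i=1}^6\kappa^{6-i}\mu^{i-1},\qquad\gamma_1=(\mu^3-\rho^3)(\kappa^3+\mu^3),\\
\gamma_2=(\mu^4-\rho^4)\kappa^2+(\mu^2-\rho^2)\mu^4.
\end{gather*}
Between tours, $z\notin L(y_0)$ over every puncture of the ladder.
\end{lemma}

\begin{proof}
Suppose that $j$ has just been visited and that $j'$ is next, where $y_0$ follows $x_M$. We claim that $z\notin L(j')$ wherever $L(j)\ne L(j')$.

If the two lines are of opposite kinds, this is (V2). That covers all level punctures, and also the passages $y_0\to x_0\to y_0$ and $y_M\to x_M$ at rail punctures. After two consecutive visits to links whose lines are of opposite kinds, (V2) shows that the line of the second is the only line of a link of $\cL$ that can contain $z$. This covers $y_0\to x_c$ and $x_M\to y_0$. Finally, after the visit to $x_c$, the only possibilities are $L(x_c)$ and, if it is of the same kind, $L(y_0)$. But at a rail puncture, $L(y_0)=L(y_M)$ implies $L(y_0)=L(y_c)$, which is of the opposite kind to $L(x_c)$. This covers $x_c\to y_M$, and proves the claim. The first current vertex also lies outside $L(y_0)$ over all punctures of the ladder.

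By the claim, $d(z,j')-d(z,j)$ is the number of points with $z\in L(j)\ne L(j')$. In particular, all these degrees are positive. A difference arising after the $i$-th visit is multiplied by $\kappa^{6-i}$ during the rest of the tour. We count the points using (V1).

Over the rail punctures, every visit starts outside the visited line. They contribute $2Q\mu^{i-1}(\mu-\rho)$ after the $i$-th visit, which gives $\gamma_0$.

For a level $l\le c$, the first three links of the tour share one line and the last three share another. This level contributes $Q(\mu^3-\rho^3)$ after the third visit and $Q\mu^3(\mu^3-\rho^3)$ after the sixth, which gives $\gamma_1$.

For a level $l>c$, the six links split as four and two. The contributions are $Q(\mu^4-\rho^4)$ after the fourth visit and $Q\mu^4(\mu^2-\rho^2)$ after the sixth, which gives $\gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laman}]
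Perform $K\geq1$ tours with digits $c_1,\dots,c_K$, and choose a last digit $c=c_{K+1}$. Add a pivot $v$ on $y_0$, attach a vertex $w$ to $z,v$, and let $y=vw$. The function $f_{zv}$ has $d$ poles and $d$ zeros. Over each of them there is exactly one point with $L(y)\neq L(y_0)$, and there $L(y)$ is not the line of a link of $\cL$. All points over punctures of the ladder are among the poles, so each has exactly one preimage with $L(y)=L(y_0)$. Hence
$$2\delta(y,x_c)=\Phi,\qquad\text{where }\Phi=2d+(c+2)Q.$$
Add a pivot on $y$ and a pivot on $x_c$, and join them by an edge. The resulting graph is minimally rigid. By Lemma~\ref{lem:link} its Laman number is $2^\tau\Phi$, where $\tau$ depends only on $M$.

Let $\gamma=\gamma_1-\gamma_2$. It is positive, since $\kappa>5\mu$ and $\mu>5\rho$. Its 2-adic valuation is $12$, since $\gamma_1$ and $\gamma_2$ have valuations $12$ and $16$. By Lemma~\ref{lem:tour}, we have $\Phi=\Phi_0+\sum c_k\omega_k$, where $\Phi_0$ does not depend on the digits and
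$$\omega_k=2^{M+1}\gamma\,\mu^{6(k-1)}\kappa^{6(K-k)}\quad(k\le K),\qquad\omega_{K+1}=2^M\mu^{6K}.$$
Thus $\gcd(\omega)=2^{M+13}$. The ratios $\omega_{k+1}/\omega_k$ take only two values, both independent of $M$ and $K$. So Lemma~\ref{lem:digits} applies with an absolute constant $H$. Choose $M>6H$ with
$$\kappa^6(M+2)+\gamma_0+M\gamma_2\equiv0\pmod{2^{12}},$$
which is possible because $\kappa^6+\gamma_2$ is odd. Then $d$ is divisible by $2^{M+12}$ after the first tour, and it remains so. Hence $2^{M+13}$ divides $\Phi_0$.

As $K\to\infty$, both $\Phi_0/\kappa^{6K}$ and $\sum\omega_k/\kappa^{6K}$ tend to positive limits. By Lemma~\ref{lem:digits}, there are $0<\alpha<\beta$ such that, for large $K$, every multiple of $2^{M+13}$ in $[\alpha\kappa^{6K},\beta\kappa^{6K}]$ is a value of $\Phi$.

An extra triangle step doubles the Laman number. By Lemma~\ref{lem:scales} with $\xi=2$ and $\eta=\kappa^6$, at most $m_0$ extra steps allow us to reach every sufficiently large multiple of $2^{\tau+M+13+m_0}$. For $\sigma$ large enough, these include all positive multiples of $2^\sigma$. The graph has $O(K)$ vertices.
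\end{proof}

\section{Examples}

The values in this section are computed by hand from Lemmas~\ref{lem:link} and~\ref{lem:moves}.

\subsection{Small Linkages}

One link step on the path gives the four-bar linkage, of genus one. Its adjacent links have $\delta=2$ and its opposite links have $\delta=3$. A second step therefore gives genus $5$ or $7$; these are the six-bar linkages of Watt and Stephenson. A third step gives the following values.
$$\begin{array}{c|cccc|cccc}
&\multicolumn{4}{c|}{\text{on Watt's linkage}}&\multicolumn{4}{c}{\text{on Stephenson's linkage}}\\\hline
\delta(i,j)&4&6&7&8&4&6&8&9\\
\text{genus}&17&21&23&25&21&25&29&31
\end{array}$$
All of these except $29$ and $31$ are in the list from \cite{STW2}, which covers graphs with at most nine vertices. The ladder has genus $(M-1)2^M+1$, the same as the graph $K_{2,M+1}$ in \cite{STW1}.

\subsection{A Digit Move}

Take $M=2$ and $j_0=y_2$. Then $a=7$, and \eqref{eq:start} gives $(t,h,q)=(23,11,4)$. One digit move gives $h=441+4c$. The three choices of the last attachment thus produce the genera $883$, $891$ and $899$.

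\vspace{3mm}

We close with two questions that remain open here. Our threshold in Theorem~\ref{thm:genus} is effective but enormous, and it would be interesting to know the actual set of exceptions. Also, each pivot on the ladder contributes a factor of two to the Laman number, so our method cannot give $\sigma=1$. We conjecture that every sufficiently large even number is nevertheless a Laman number.

\begin{thebibliography}{10}

\bibitem{AFS}
S.~Akiyama, C.~Frougny, and J.~Sakarovitch.
\newblock Powers of rationals modulo 1 and rational base number systems.
\newblock {\em Israel J. Math.}, 168:53--91, 2008.

\bibitem{Babai}
L.~Babai.
\newblock On Lov\'asz' lattice reduction and the nearest lattice point problem.
\newblock {\em Combinatorica}, 6:1--13, 1986.

\bibitem{CGGKLS}
J.~Capco, M.~Gallet, G.~Grasegger, C.~Koutschan, N.~Lubbes, and J.~Schicho.
\newblock The number of realizations of a Laman graph.
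\newblock {\em SIAM J. Appl. Algebra Geom.}, 2(1):94--125, 2018.

\bibitem{CKP}
S.~H. Chan, A.~Kontorovich, and I.~Pak.
\newblock Spanning trees and continued fractions.
\newblock {\em arXiv:2411.18782}, 2024.

\bibitem{DNS1}
S.~Dewar, A.~Nixon, and B.~Smith.
\newblock The $d$-dimensional realisation number of a rigid graph.
\newblock {\em arXiv:2602.20766}, 2026.

\bibitem{DNS2}
S.~Dewar, A.~Nixon, and B.~Smith.
\newblock Odd realisation numbers of rigid graphs.
\newblock {\em arXiv:2611.12245}, 2026.

\bibitem{GEL}
G.~Grasegger, B.~El~Hilany, and N.~Lubbes.
\newblock Coupler curves of moving graphs and counting realizations of rigid graphs.
\newblock {\em Math. Comp.}, 93:459--504, 2024.

\bibitem{GLS}
G.~Grasegger, J.~Legersk\'y, and J.~Schicho.
\newblock Graphs with flexible labelings.
\newblock {\em Discrete Comput. Geom.}, 62:461--480, 2019.

\bibitem{LMSW}
N.~Lubbes, M.~Makhul, J.~Schicho, and A.~Warren.
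\newblock Irreducible components of sets of points in the plane that satisfy distance conditions.
\newblock {\em arXiv:2403.00392}, 2024.

\bibitem{STW1}
J.~Schicho, A.~K. Tewari, and A.~Warren.
\newblock On the genus of one degree of freedom planar linkages via tropical geometry.
\newblock {\em arXiv:2408.00449}, 2024.

\bibitem{STW2}
J.~Schicho, A.~K. Tewari, and A.~Warren.
\newblock The genus of configuration curves of planar linkages is generically odd.
\newblock {\em arXiv:2603.11641}, 2026.

\bibitem{Wun}
W.~Wunderlich.
\newblock H\"ohere Koppelkurven.
\newblock {\em \"Osterreich. Ing.-Arch.}, 17:162--165, 1963.

\end{thebibliography}
\end{document}
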